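\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rcac}{R_{\mathsf{CAC}}}
\newcommand{\Recc}{R_{\mathsf{ECC}}}
\newcommand{\Ccac}{\mc{C}_{\mathsf{CAC}}}
\newcommand{\decc}{d_{\mathsf{ECC}}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bH}{\bm{H}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}

\begin{document}

\title{Optimal Rates for Joint Crosstalk-Avoidance and Error-Correction Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code for a parallel bus has to avoid opposing transitions on adjacent wires and to correct errors. Niesen and Kudekar combine a crosstalk-avoidance code of rate $\Rcac$ with a linear error-correction code of rate $\Recc$ at total rate $\Rcac+\Recc-1$. They assume that the past bus state has enough free wires to hold the parities, and that the receiver knows this state. For a uniformly random past state, $\Rcac\approx0.824$.

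We remove both assumptions and determine the optimal rates. For almost all linear codes of rate at least $3/4$, we give a polynomial-time encoder that asymptotically attains $\Rcac+\Recc-1$ from every past state. For a bus of $N$ wires in sustained operation and for every linear code, we attain the fixed rate $\kappa+\Recc-1-O(\log N/N)$, where $0.848<\kappa<0.853$, with a receiver that does not know the past state. Both rates are asymptotically optimal for almost all linear codes.

We then allow arbitrary codes. For every symmetric memoryless noise model, including erasures of any probability, we find the largest reliable rate to within $O(\sqrt{\log N/N})$, both for each past state and in sustained operation. Every smaller rate is achievable with linear-time encoding and decoding.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Motivation and Related Work}

Adjacent wires of an on-chip bus are capacitively coupled, and switching them in opposite directions costs time and energy. A crosstalk-avoidance code (CAC) excludes such transitions \cite{Victor01}. Noise calls for an error-correction code (ECC) as well, but the ECC parities may reintroduce the excluded transitions.

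Sridhara and Shanbhag \cite{Sridhara05} shield each parity with an additional wire. Niesen and Kudekar \cite{NK16} instead place the parities on \emph{free wires}, which the past bus state $\ba$ leaves unconstrained. A related idea in recording is that of unconstrained positions \cite{Campello02}. If $\ba$ has enough free wires, their scheme has rate
\begin{equation}
\label{eq:nk}
\Rcac(\ba)+\Recc-1
\end{equation}
and keeps the minimum distance of the ECC \cite[Theorems 2 and 3]{NK16}. They also compute iterative decoding thresholds under random erasures. We are not aware of a later improvement of these results.

Three issues remain. First, a random state has only about $N/4$ free wires, and the state $0101\dots$ has none. Second, the past state of a running bus is the previous codeword, so the encoder can control it, while the receiver may have decoded it incorrectly. Third, \cite{NK16} has no converse.

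Several results on constrained coding bear on these issues. It is classical that some coset of a linear code contains an average share of the constrained words \cite{Patapoutian92}, although this does not give an efficient encoder. Fan, Poo, and Marcus \cite{Fan04} study the gap between this average rate and the capacity of a noisy constrained channel. For the state $0101\dots$, the bus is a runlength-limited channel; see \cite{Rameshwar22} for coding schemes and references. For a running bus without noise, Wadayama and Izumi \cite{Wadayama16} place the best rate with a stateless receiver between $0.8325$ and $0.9162$. The parallel encoders of Halevy and Roth \cite{Halevy02} (see also \cite{Tal08}), applied to shielded strips of wires, approach the noiseless optimum. They correct no errors, and they use a number of strips that is exponential in the strip width.

\subsection{Summary of Contributions}

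We first consider a prescribed ECC. Theorem~\ref{thm:single} removes the free-wire assumption from \eqref{eq:nk}. Its existence part is the averaging argument of \cite{Patapoutian92}. The new part is a polynomial-time encoder, which puts the parities on wires that are freed by the \emph{data} rather than by the past state.

Theorem~\ref{thm:sustained} treats a running bus. For every linear ECC, it replaces $\Rcac(\ba)\approx0.824$ in \eqref{eq:nk} by a constant $\kappa>0.848$, up to a loss of $3\log N+9$ bits per bus word. The rate is the same in every cycle, and the receiver needs no past state. Theorem~\ref{thm:tight} shows that the leading terms in both theorems are optimal for almost all ECCs.

We then optimize over all codes. Theorem~\ref{thm:capacity} gives the capacity of the noisy bus, with a strong converse and an explicit error term. For a single transfer, the leading term is Shannon's formula for parallel channels. The main work concerns sustained operation, where a fixed rate must be guaranteed after every sequence of messages. Theorem~\ref{thm:linear} approaches these capacities in linear time by concatenation. At the erasure probability $0.226$, where the example in \cite{NK16} has rate $0.624$, we sustain a rate above $0.656$.

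Our results have two limitations. We do not obtain a polynomial-time encoder for \emph{every} prescribed ECC, and Theorem~\ref{thm:sustained} is an existence result. Also, the capacities are given by concave programs and by limits with explicit error bounds, not in closed form.

\subsection{Organization}

Section~\ref{sec:background} fixes the model, and Section~\ref{sec:scheme} describes the new embedding. Section~\ref{sec:rate} analyzes rate and minimum distance for a prescribed ECC. Section~\ref{sec:capacity} treats random errors. The appendices contain the proofs.

\section{Background on Crosstalk-Avoidance Codes}
\label{sec:background}

Logarithms are to base two. For $\ba,\bb\in\{0,1\}^N$, write $\ba\sim\bb$ if no two adjacent wires switch in opposite directions between $\ba$ and $\bb$. This relation is symmetric, and $\zero\sim\ba$ for all $\ba$. Set
\[
\Ccac(\ba)=\{\bb:\bb\sim\ba\},\qquad \Rcac(\ba)=\frac1N\log|\Ccac(\ba)|.
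\]
Parse $\ba$ into maximal alternating runs, of lengths $d_1,d_2,\dots$. Then $\bb\sim\ba$ if and only if the \emph{toggle vector} $\ba\oplus\bb$ has no two adjacent ones within a run. A run of length $d$ admits $F(d+2)$ toggle vectors, where $F(1)=F(2)=1$ are the first Fibonacci numbers \cite{Victor01}. The free wires of \cite{NK16} are the runs of length one. A \emph{shield} is a wire that does not toggle. It decouples the wires on its two sides.

A \emph{single-transfer code} for $\ba$ assigns a word in $\Ccac(\ba)$ to each of $M$ messages. A \emph{sustained code} consists of nonempty sets $\mc S_0,\mc S_1,\ldots\subseteq\{0,1\}^N$ and, for each $\tau\geq1$ and each $\ba\in\mc S_{\tau-1}$, a single-transfer code for $\ba$ with $M$ messages whose words lie in $\mc S_\tau$. In both cases the rate is $\frac1N\log M$. Any initial state can be brought into $\mc S_0$ in two cycles by passing through $\zero$.

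Let $T_N$ be the $0/1$ matrix of the relation $\sim$, and let $\lambda_N$ be its largest eigenvalue. The corresponding eigenvector is positive. We show in Appendix~\ref{app:constants} that $\kappa=\lim_N\frac1N\log\lambda_N$ exists and satisfies
\begin{equation}
\label{eq:kappa}
N\kappa\leq\log\lambda_N\leq(N+1)\kappa,\qquad 0.848<\kappa<0.853 .
\end{equation}

An ECC is a binary linear code with a $P\times N$ parity-check matrix $\bH$ of rank $P$. It has rate $\Recc=1-P/N$ and minimum distance $\decc$. A single-transfer code \emph{embeds} the ECC if its words are distinct and lie in one coset of the ECC, after some assignment of the ECC coordinates to the wires. The scheme of \cite{NK16} is of this form. Such a code has minimum distance at least $\decc$, and errors can be removed with the decoder of the ECC. A sustained code embeds the ECC if all of its single-transfer codes do.

\section{Embedded Joint CAC-ECC Coding Without Free Wires}
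\label{sec:scheme}

In this section $\Recc\geq3/4$, and $\ba$ is arbitrary. Write $\bH_{\mc F}$ for the columns of $\bH$ indexed by $\mc F$, and define the \emph{rank defect} of the ECC as
\[
\Delta=\max_{|\mc F|\geq N/4}\bigl(P-\operatorname{rank}\bH_{\mc F}\bigr).
\]

\subsection{Conditionally Free Wires}

Let $r=2\Delta(\lceil\log(N+1)\rceil+2)$, and assume $r\leq N/27$. We reserve the first $r$ wires. Every second one of them is a shield, and the others carry a \emph{record} of $r/2$ bits. Let $\ba'$ be the past state of the remaining wires.

Call a wire \emph{odd} or \emph{even} according to its position within its alternating run of $\ba'$. Every constraint links an odd wire to an even wire. The set $\mc O$ of odd wires has size at least $(N-r)/2\geq P$, so we can assign the ECC coordinates to the wires such that $\bH_{\mc O}$ has rank $P$.

A \emph{pattern} $\bu$ is any choice of toggles on the even wires. An odd wire is \emph{conditionally free} if none of its neighbors in the same run toggles. Let $\mc F(\bu)$ be the set of these wires. Given $\bu$, the wires in $\mc F(\bu)$ can toggle freely, and the other odd wires cannot toggle.

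\subsection{Encoder}

A message is a pair $(\bu,\bm x)$, where $|\mc F(\bu)|\geq N/4$ and $\bm x$ is a string of $|\mc F(\bu)|-P$ bits. The encoder proceeds as follows.
\begin{enumerate}
\item By Gaussian elimination in a fixed order, find $\mc B\subseteq\mc F(\bu)$ indexing a basis of the column space of $\bH_{\mc F(\bu)}$. Extend it to a basis of $\mathbb F_2^P$ by a set $\mc E\subseteq\mc O\setminus\mc F(\bu)$. Then $|\mc E|\leq\Delta$.
\item Use $\bu$ as the toggles of the even wires, and $\bm x$ as the toggles of the first $|\mc F(\bu)|-P$ wires of $\mc F(\bu)\setminus\mc B$. The remaining odd wires outside $\mc B\cup\mc E$ do not toggle.
\item For each wire in $\mc E$, write its index and the original toggles of its at most two neighbors in its run to the record. Then clear these toggles. Unused entries of the record have index zero.
\item Choose the values on $\mc B\cup\mc E$ such that $\bH\bb=\zero$.
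\end{enumerate}
After the third step, all wires in $\mc B\cup\mc E$ are conditionally free. Hence $\bb\sim\ba$.

\subsection{Decoder}

The receiver first decodes the ECC, for which it need not know where the parities are. It then forms $\ba\oplus\bb$ and restores $\bu$ from the record. Finally, it recomputes $\mc F(\bu)$ and $\mc B$ and reads off $\bm x$. In particular, distinct messages have distinct codewords.

\section{Rate and Minimum-Distance Analysis}
\label{sec:rate}

All codes in this section embed the ECC, and therefore have minimum distance at least $\decc$. A statement holds for \emph{almost all} ECCs if, for given $N$ and $P$, it fails for at most a fraction $O(2^{-N})$ of them.

\subsection{Single Transfer}

\begin{theorem}
\label{thm:single}
Let $\ba$ be any past bus state.
\begin{enumerate}
\item Every ECC can be embedded at rate at least $\Rcac(\ba)+\Recc-1$, with encoding time $2^P\operatorname{poly}(N)$.
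\item Every ECC with $\Recc\geq3/4$ can be embedded at rate at least
\[
\Rcac(\ba)+\Recc-1-O\Bigl(\frac{(\Delta+1)\log N}{N}\Bigr),
\]
with encoding time $\operatorname{poly}(N)$. Almost all such ECCs have $\Delta<\sqrt{2N}$.
\end{enumerate}
In both cases, the message can be recovered from the corrected word within the same time bound.
\end{theorem}

The proof is in Appendix~\ref{app:single}. The range $\Recc>3/4$, which free wires cover for typical past states, is thus covered efficiently for all past states.

\subsection{Sustained Operation}

An encoder that keeps the bus away from unfavorable states can do better.

\begin{theorem}
\label{thm:sustained}
For every $N\geq3$ and every ECC, there is a sustained code that embeds the ECC and has rate at least
\[
\kappa+\Recc-1-\frac{3\log N+9}{N}.
\]
All words sent in even cycles lie in one fixed coset of the ECC, and all words sent in odd cycles lie in one fixed coset. The message is a fixed function of the current word alone.
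\end{theorem}

The proof is in Appendix~\ref{app:sustained}. The receiver needs only the current bus output and the parity of the clock, so decoding errors do not propagate.

\begin{example}
Take $\Recc=0.9$, the DDR4 value used in \cite{NK16}, and let $N$ be large. The rate in \cite{NK16} is about $0.724$ for a random past state. From the state $0101\dots$, that scheme has to shield every parity, and its rate drops to $0.568$. Theorem~\ref{thm:single} gives $0.594$ from this state. Theorem~\ref{thm:sustained} gives more than $0.748$ in every cycle.
\end{example}

\subsection{Optimality}

Write $x^+=\max\{x,0\}$.

\begin{theorem}
\label{thm:tight}
Almost all ECCs have the following two properties.
\begin{enumerate}
\item For every $\ba$, every single-transfer code that embeds the ECC has rate at most
$(\Rcac(\ba)+\Recc-1)^++O(\sqrt{\log N/N})$.
\item Every sustained code that embeds the ECC has rate at most
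$(\kappa+\Recc-1)^++O(\sqrt{\log N/N})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:tight}. The bounds allow the coset and the assignment of coordinates to depend on the past state and on the cycle. Knowledge of the past state at the receiver therefore does not increase the asymptotic rate of a sustained embedding.

For $P=0$ there is only one coset, and the clock is not needed. Theorem~\ref{thm:sustained} and the proof of Theorem~\ref{thm:tight} then show that the optimal number of bits per cycle in the problem of \cite{Wadayama16} is $\kappa N+O(\log N)$. The leading term of this special case also follows from \cite{Halevy02}.

\section{Capacity Under Random Errors}
\label{sec:capacity}

We now drop the prescribed ECC. Each wire passes independently through a binary-input channel $W$ with finite output alphabet $\mc Y$ and capacity $C_W$. We assume that $W$ is symmetric, meaning that an involution of $\mc Y$ exchanges $W(\cdot|0)$ and $W(\cdot|1)$. Erasures and bit flips are examples.

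As in \cite{NK16}, the receiver decodes each word from the current bus output and the correct past state. A code has \emph{error probability at most $\eta$} if this bound holds for every message. For a sustained code it must also hold in every cycle $\tau$ and for every past state in $\mc S_{\tau-1}$.

\subsection{Capacity}

Let $Y$ denote the output for a random input word $B$. Let $C_d$ be the maximum of $I(B;Y)$ over random words of length $d$ with no two adjacent ones. Set
\begin{equation}
\label{eq:Ca}
C(\ba)=\frac1N\sum_m C_{d_m}=\frac1N\max_{B\in\Ccac(\ba)}I(B;Y).
\end{equation}
The second equality holds because the channel is memoryless and symmetric and the runs are decoupled. For uniformly random $\ba$, the run statistics in \cite[Section II]{NK16} give $C(\ba)\to\sum_{d\geq1}2^{-d-1}C_d$ in probability.

For sustained operation, set
\begin{equation}
\label{eq:Gamma}
\Gamma_N=\max I(B;Y\mid A),
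\end{equation}
where the maximum is over pairs $A\sim B$ of random words of length $N$ that have the same distribution. The objective $H(Y|A)-H(Y|B)$ is concave in the joint distribution. We show in Appendix~\ref{app:constants} that $C^\star=\lim_N\Gamma_N/N$ exists and that
\begin{equation}
\label{eq:Cstar}
NC^\star\leq\Gamma_N\leq(N+1)C^\star .
\end{equation}

\begin{theorem}
\label{thm:capacity}
Fix $W$ and $\eta\in(0,1)$, and consider codes with error probability at most $\eta$.
\begin{enumerate}
\item The largest rate of a single-transfer code for $\ba$ is $C(\ba)+O(1/\sqrt N)$, uniformly in $\ba$.
\item The largest rate of a sustained code lies between $C^\star-O(\sqrt{\log N/N})$ and $C^\star+O(1/\sqrt N)$.
\end{enumerate}
For erasures of probability $\varepsilon\in[0,1]$,
\begin{equation}
\label{eq:product}
C(\ba)\geq(1-\varepsilon)\Rcac(\ba),\qquad C^\star\geq(1-\varepsilon)\kappa .
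\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:capacity}. An ECC that corrects the erasures on its own has asymptotic rate at most $1-\varepsilon$, and \eqref{eq:nk} then gives at most $\Rcac(\ba)-\varepsilon$. The first bound in \eqref{eq:product} is larger by $\varepsilon(1-\Rcac(\ba))$, and it is positive for every $\varepsilon<1$.

\subsection{Linear-Time Codes}

\begin{theorem}
\label{thm:linear}
Fix $W$ and $\delta>0$. For large $N$, each of the following exists with encoding and decoding time $O(N)$ and error probability $2^{-\Omega(N)}$:
\begin{enumerate}
\item for every $\ba$, a single-transfer code of rate at least $C(\ba)-\delta$;
\item a sustained code of rate at least $C^\star-\delta$;
\item a sustained code of rate at least $\kappa+C_W-1-\delta$ whose receiver uses only the current output and the parity of the clock.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:linear}. It uses lookup tables, so the constants in the running time grow rapidly as $\delta\to0$.

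\begin{example}
The repeat-accumulate design in \cite[Example 2]{NK16} has rate $0.624$ and erasure threshold $0.226$ under joint decoding. At $\varepsilon=0.226$, Theorem~\ref{thm:linear} and \eqref{eq:product} give linear-time codes of rate $0.637$ for a random past state, and of rate $0.656$ in sustained operation. At rate $0.624$, they tolerate erasure probabilities of at least $0.242$ and $0.263$, respectively.
\end{example}

\appendices

\section{Proof of \eqref{eq:kappa} and \eqref{eq:Cstar}}
\label{app:constants}

Splitting the bus into two parts and dropping the constraint between them gives $T_{m+n}\leq T_m\otimes T_n$ entrywise. Since $H(Y|A)$ is subadditive over the parts and $H(Y|B)$ is additive, it also gives $\Gamma_{m+n}\leq\Gamma_m+\Gamma_n$. Conversely, two buses can be operated independently on the two sides of a wire held at zero. Thus both $x_n=\log\lambda_n$ and $x_n=\Gamma_n$ satisfy
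\[
x_{m+n}\leq x_m+x_n\leq x_{m+n+1}.
\]
By Fekete's lemma, $x_n/n$ converges, and the limit lies in $[x_n/(n+1),x_n/n]$ for every $n$.

For the numerical bounds we use the method of Calkin and Wilf \cite{Calkin98}. The quantity $\one^\top T_N^{m-1}\one$ counts the $m\times N$ binary arrays with no $2\times2$ checkerboard, so it is symmetric in $m$ and $N$. The Rayleigh quotient of $T_N\one$ gives
\[
\lambda_N\geq\frac{\one^\top T_N^3\one}{\one^\top T_N^2\one}
=\frac{\one^\top T_4^{N-1}\one}{\one^\top T_3^{N-1}\one},
\]
and hence $2^\kappa\geq\lambda_4/\lambda_3$. Similarly, $\lambda_N^4\leq\operatorname{tr}T_N^4=\one^\top\tilde T^{N-1}\one$, where $\tilde T$ is the matrix of $\sim$ for four wires arranged in a cycle. Hence $2^{4\kappa}$ is at most the largest eigenvalue of $\tilde T$.

Consider vectors that are invariant under complementation and reflection, and for $\tilde T$ also under rotation. On these, $T_3$, $T_4$, and $\tilde T$ act as
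\[
\begin{pmatrix}2&4&2\\2&3&1\\2&2&1\end{pmatrix},\quad
\begin{pmatrix}2&4&2&4&2&2\\2&3&2&3&1&1\\2&4&1&2&2&1\\2&3&1&2&1&1\\2&2&2&2&1&0\\2&2&1&2&0&1\end{pmatrix},\quad
\begin{pmatrix}2&8&4&2\\2&5&2&1\\2&4&3&0\\2&4&0&1\end{pmatrix}.
\]
The classes are represented by $(000,001,010)$, by $(0000,0001,0011,0010,0110,0101)$, and by $(0000,0001,0011,0101)$. In each case the first row lists the class sizes.

The first matrix has characteristic polynomial $x^3-6x^2-3x+2$, so $\lambda_3<6.419$. The second gives
\[
\lambda_4\geq\frac{\one^\top T_4^5\one}{\one^\top T_4^4\one}=\frac{3185462}{275690}>11.5545 .
\]
Thus $2^\kappa>1.80004>2^{0.848}$. The third matrix maps $(1734,1136,1049,831)^\top$ to a vector that is entrywise at most $10.642$ times as large. Thus $\kappa\leq\frac14\log10.642<0.853$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:single}}
\label{app:single}

One of the $2^P$ cosets contains at least $2^{-P}|\Ccac(\ba)|$ words of $\Ccac(\ba)$. Dynamic programming over the wire index, the last bit, and the partial syndrome counts the words of $\Ccac(\ba)$ with any given prefix and syndrome. These counts identify the best coset and allow enumerative encoding and decoding \cite{Cover73}. This proves the first part.

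For the second part, the claimed bound is trivial if $r>N/27$ and the implied constant is large enough. Otherwise we use the scheme of Section~\ref{sec:scheme}, and we have to count its messages.

Draw a word uniformly from $\Ccac(\ba')$. Its pattern equals $\bu$ with probability $2^{|\mc F(\bu)|}/|\Ccac(\ba')|$. Consider position $i$ in a run of length $d$, and set $j=d+1-i$. Of the toggle vectors of this run, $F(i)F(j)$ toggle this wire and $F(i+1)F(j+1)$ do not. The wire therefore toggles with probability
\[
\frac1{1+\rho_i\rho_j},\qquad\text{where }\rho_i=\frac{F(i+1)}{F(i)}.
\]
We have $\rho_1=1$, $\rho_2=2$, $\rho_j\leq5/3$ for $j\neq2$, and $\rho_i<1.62$ for odd $i$. An odd wire thus toggles with probability at least $0.27$ unless $j=2$, in which case the probability is at least $0.235$. The first wire of the run toggles with probability at least $1/3$. It follows that the average over the odd wires of each run is at least $0.27$.

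A conditionally free wire toggles with conditional probability $1/2$, and no other odd wire toggles. Hence
\[
\E|\mc F(\bu)|\geq0.54|\mc O|\geq0.27(N-r)\geq0.26N .
\]
Since $|\mc F(\bu)|\leq N$, this implies $\Pp(|\mc F(\bu)|\geq N/4)\geq0.01$. The number of messages is therefore
\[
\sum_{\bu:\,|\mc F(\bu)|\geq N/4}2^{|\mc F(\bu)|-P}
\geq0.01\cdot2^{-P}|\Ccac(\ba')|\geq0.01\cdot2^{-P-r}|\Ccac(\ba)|,
\]
which gives the claimed rate. Integers can be converted to and from pairs $(\bu,\bm x)$ in polynomial time by enumerative coding. The required counts come from a dynamic program that tracks the last even toggle and the number of conditionally free wires so far. The remaining steps are linear algebra.

Finally, let $\bH$ be a uniformly random matrix, and fix $\mc F$ with $|\mc F|\geq N/4\geq P$. If $\operatorname{rank}\bH_{\mc F}\leq P-k$, then a $k$-dimensional subspace of $\mathbb F_2^P$ annihilates $\bH_{\mc F}$. There are at most $4\cdot2^{k(P-k)}$ such subspaces, and each does so with probability $2^{-k|\mc F|}$. A union bound over subspaces and over $\mc F$ gives $\Pp(\Delta\geq k)\leq4\cdot2^{N-k^2}$. Take $k=\lceil\sqrt{2N}\rceil$. The matrix $\bH$ has full rank with probability more than $1/4$, and conditioned on this event it defines a uniformly random ECC. The claim follows. \hfill\IEEEQED

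\section{Proof of Theorem~\ref{thm:sustained}}
\label{app:sustained}

We first find two sets of states of equal size with many transitions between them. We then restrict to cosets. The final pruning and coloring steps follow \cite{Wadayama16}. For sets $\mc U,\mc V$ of words, let $e(\mc U,\mc V)$ count the pairs $(\ba,\bb)\in\mc U\times\mc V$ with $\ba\sim\bb$.

Set $n=\lfloor(N-1)/2\rfloor$, and let $\psi$ be the positive unit eigenvector of $T_n$. Since $\zero$ is related to every word,
\[
\psi(\zero)\geq\psi(\ba)\geq\psi(\zero)/\lambda_n\geq2^{-n}\psi(\zero).
\]
The sets
\[
\mc L_i=\{\ba:2^{-i-1}<\psi(\ba)/\psi(\zero)\leq2^{-i}\},\qquad 0\leq i\leq n,
\]
therefore partition $\{0,1\}^n$. Let $\psi_i$ be $\psi$ with the entries outside $\mc L_i$ set to zero. We have $\sum_{i,j}\psi_i^\top T_n\psi_j=\lambda_n$ and $\sum_{i,j}\|\psi_i\|\|\psi_j\|\leq n+1\leq N$. Hence there are nonempty $\mc L_i,\mc L_j$ with $\psi_i^\top T_n\psi_j\geq\lambda_n\|\psi_i\|\|\psi_j\|/N$. On each of these sets $\psi$ varies by a factor of at most two, so
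\[
e(\mc L_i,\mc L_j)\geq\frac{\lambda_n}{4N}\sqrt{|\mc L_i||\mc L_j|}.
\]

The two sets may have very different sizes. To balance them, we run two halves of the bus in opposite phase. Let
\[
\mc U=\mc L_i\times\{0\}^{N-2n}\times\mc L_j,\qquad
\mc V=\mc L_j\times\{0\}^{N-2n}\times\mc L_i .
\]
Then $|\mc U|=|\mc V|=|\mc L_i||\mc L_j|$. By \eqref{eq:kappa}, $\lambda_n^2\geq2^{\kappa N}/4$, and so
\[
e(\mc U,\mc V)=e(\mc L_i,\mc L_j)^2\geq\frac{2^{\kappa N}}{64N^2}|\mc U| .
\]

Let $\mc U_s$ and $\mc V_s$ be the subsets with syndrome $s$. Summing over all pairs of syndromes gives
\[
\sum_{s,s'}e(\mc U_s,\mc V_{s'})=e(\mc U,\mc V),\qquad
\sum_{s,s'}\bigl(|\mc U_s|+|\mc V_{s'}|\bigr)=2^{P+1}|\mc U| .
\]
Some pair therefore satisfies
\[
e(\mc U_s,\mc V_{s'})\geq D\bigl(|\mc U_s|+|\mc V_{s'}|\bigr)>0,
\qquad\text{where } D=\frac{2^{\kappa N-P}}{128N^2}.
\]
Form the bipartite graph of $\sim$ on disjoint copies of $\mc U_s$ and $\mc V_{s'}$, and repeatedly delete vertices of degree less than $D$. By the last inequality, this cannot delete all edges. We are left with nonempty sets $\mc S_0\subseteq\mc U_s$ and $\mc S_1\subseteq\mc V_{s'}$ in which every vertex has at least $D$ neighbors on the other side.

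If $D<2N$, the claimed rate is negative, and always sending $\zero$ suffices. Otherwise let $M=\lfloor D/(2N)\rfloor$, and color the words in $\{0,1\}^N$ independently and uniformly with $M$ colors. A given vertex has no neighbor of a given color with probability at most $e^{-D/M}\leq e^{-2N}$. There are at most $2^{2N+1}$ pairs of a vertex and a color, and $2^{2N+1}e^{-2N}<1$. So there is a coloring in which every vertex has a neighbor of every color.

The encoder alternates between $\mc S_0$ and $\mc S_1$ and moves to a neighbor whose color is the message. Finally, $\log M\geq\log(D/(4N))=\kappa N-P-3\log N-9$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:tight}}
\label{app:tight}

Let $\bH$ be a uniformly random matrix, and fix a nonempty set $\mc U\subseteq\{0,1\}^N$ and an integer $k\geq1$. Let $Z$ count the ordered, affinely independent $(k+1)$-tuples in $\mc U$ that have a common syndrome. Then $\E Z\leq|\mc U|^{k+1}2^{-Pk}$.

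Suppose that some syndrome is shared by at least
\[
L=2^{k+1}\max\{1,|\mc U|2^{-P}\}
\]
words of $\mc U$. The affine span of at most $k$ points has at most $2^{k-1}\leq L/2$ elements, so $Z\geq(L/2)^{k+1}$. By Markov's inequality, this has probability at most $2^{P-k(k+1)}$.

Let $\psi$ be the positive eigenvector of $T_N$, and define
\[
\mc U(\ba)=\{\bb\sim\ba:\psi(\bb)\geq\psi(\ba)\}.
\]
The eigenvalue equation at $\ba$ gives $|\mc U(\ba)|\leq\lambda_N\leq2^{\kappa N+1}$. Apply the above estimate to all coordinate permutations of all the sets $\Ccac(\ba)$ and $\mc U(\ba)$. There are at most $2^{N+1}N!$ of them. With $k=\lceil\sqrt{N\log N+3N}\rceil$, the total failure probability is at most $2^{1-N}$. Conditioning on full rank multiplies it by less than four.

Outside the failure event, the bound for the sets $\Ccac(\ba)$ proves the first part. For the second part, choose $\ba$ to minimize $\psi$ over $\bigcup_\tau\mc S_\tau$. All $M$ codewords used from $\ba$ lie in $\mc U(\ba)$ and in one coset of a permuted ECC. Hence $M\leq2^{k+1}\max\{1,2^{\kappa N+1-P}\}$. \hfill\IEEEQED

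\section{Proof of Theorem~\ref{thm:capacity}}
\label{app:capacity}

For an input distribution $p$ on $\{0,1\}^n$ with output distribution $Q$, define the information density
\[
\imath(\bb;\bm y)=\log\frac{W^n(\bm y|\bb)}{Q(\bm y)}.
\]
For $\bb$ in the support of $p$, let $\mu(\bb)\geq0$ and $\sigma^2(\bb)$ be the mean and variance of $\imath(\bb;Y)$ when $\bb$ is sent. Thus $\E\mu(B)=I(B;Y)$.

The following lemma collects standard tools. Its first two parts use the variance method of \cite{Polyanskiy14}, and its third part is Feinstein's maximal coding argument \cite{Feinstein54}.

\begin{lemma}
\label{lem:tools}
Let $v=3|\mc Y|$.
\begin{enumerate}
\item For every $p$, we have $\E\sigma^2(B)\leq vn$.
\item A code with $M$ messages and error probability at most $\eta$ satisfies $\log M\leq I(B;Y)+O(\sqrt n)$, where $B$ is the codeword of a uniform message.
\item Let $\eta\leq1/2$, and let $\mc G$ be a nonempty subset of the support of $p$. Suppose that $\Pp(\imath(\bb;Y)<\gamma\mid\bb)\leq\eta/2$ for all $\bb\in\mc G$. Then $\mc G$ contains a code with error probability at most $\eta$ and with $M\geq\frac\eta2p(\mc G)2^\gamma$.
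\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The Efron--Stein inequality states that $\operatorname{Var}f\leq\sum_j\E(f-f_j)^2$ if $f$ is a function of independent variables and $f_j$ does not depend on the $j$th one. Apply it given $\bb$, with $f=\imath$ and with $f_j$ the information density after deleting wire $j$. Then
\[
f-f_j=\log W(Y_j|b_j)-\log Q(Y_j|Y_{\setminus j}).
\]
Both logarithms are nonpositive. Since $x\log^2x<1.13$ on $[0,1]$, each has second moment at most $1.13|\mc Y|$ after averaging over $B$. This proves the first part.

For the second part, let $c=\sqrt{2/(1-\eta)}$. By Chebyshev's inequality, the output for a codeword $\bb$ is decoded correctly and satisfies $\imath\leq\mu(\bb)+c\sigma(\bb)$ with probability at least $(1-\eta)/2$. Its decoding region therefore has $Q$-probability at least $\frac{1-\eta}22^{-\mu(\bb)-c\sigma(\bb)}$. Summing over the disjoint regions, and using Jensen's inequality and the first part, gives
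\[
1\geq M\,\frac{1-\eta}2\,2^{-I(B;Y)-c\sqrt{vn}}.
\]

For the third part, let $\mc T_{\bb}=\{\bm y:\imath(\bb;\bm y)\geq\gamma\}$, so that $Q(\mc T_{\bb})\leq2^{-\gamma}$. Let $\mc D$ be the union of the decoding regions chosen so far. As long as some $\bb\in\mc G$ has $W^n(\mc T_{\bb}\setminus\mc D|\bb)\geq1-\eta$, add it to the code with region $\mc T_{\bb}\setminus\mc D$. At termination, $W^n(\mc D|\bb)\geq\eta/2$ for all $\bb\in\mc G$. Hence $M2^{-\gamma}\geq Q(\mc D)\geq\frac\eta2p(\mc G)$.
\end{IEEEproof}

In the achievability proofs we may assume $\eta\leq1/2$.

\subsection{Single Transfer}

The upper bound follows from the second part of Lemma~\ref{lem:tools} and \eqref{eq:Ca}. For the lower bound, let $p$ attain the maximum in \eqref{eq:Ca}. The optimality conditions for channel capacity give $\mu(\bb)=NC(\ba)$ on the support of $p$. The set $\mc G$ of words in the support with $\sigma^2(\bb)\leq2vN$ has probability at least $1/2$. By Chebyshev's inequality, the third part of the lemma applies with $\gamma=NC(\ba)-\sqrt{4vN/\eta}$.

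\subsection{Sustained Operation: Upper Bound}

Run the code with independent uniform messages, producing states $B_0,B_1,\dots$. The second part of Lemma~\ref{lem:tools}, applied given $B_{\tau-1}$, shows that
\[
\log M\leq I(B_\tau;Y_\tau\mid B_{\tau-1})+O(\sqrt N).
\]
By concavity, the same bound holds for the average of the distributions of $(B_{\tau-1},B_\tau)$ over $1\leq\tau\leq J$. The two marginals of this average differ by at most $1/J$ in total variation. Any limit point as $J\to\infty$ is therefore feasible in \eqref{eq:Gamma}. By continuity, $\log M\leq\Gamma_N+O(\sqrt N)$, and \eqref{eq:Cstar} completes the bound.

\subsection{Sustained Operation: Lower Bound}

The optimal Markov chain of bus states carries $\Gamma_N$ bits per cycle only on average, and it need not be reversible. We first extract a $k$-step schedule whose performance is guaranteed in each step. We then run this schedule on many strips of wires in staggered phases. For large $N$, set
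\[
k=\bigl\lfloor\sqrt{N/\log N}\bigr\rfloor,\qquad n=\lfloor N/(k+2)\rfloor-1 .
\]
Then $N-O(\sqrt{N\log N})\leq kn\leq N$.

\emph{Scores.} Let $A_0,\dots,A_k$ be the stationary Markov chain on $n$ wires whose consecutive pairs attain $\Gamma_n$, and let $p(\cdot|\ba)$ be its kernel. We consider only states and transitions of positive probability. Define $\mu(\ba,\bb)$ and $\sigma^2(\ba,\bb)$ with respect to the input distribution $p(\cdot|\ba)$, and set
\[
g(\ba,\bb)=\bigl\lfloor\mu(\ba,\bb)-\sigma^2(\ba,\bb)/\sqrt N\bigr\rfloor,\qquad G_t=g(A_t,A_{t+1}).
\]
By the first part of Lemma~\ref{lem:tools},
\begin{equation}
\label{eq:score}
\E\sum_{t=0}^{k-1}G_t\geq k\Gamma_n-v\sqrt N-k,\qquad \E|G_t|=O(N).
\end{equation}

\emph{Labels.} Let $Z_k$ be constant and $L_k=0$. For $t=k-1,\dots,0$, define
\[
V_t=(G_t,Z_{t+1}),\qquad L_t=\lfloor-\log q_t(V_t|A_t)\rfloor,\qquad Z_t=(V_t,L_t),
\]
where $q_t$ is the conditional distribution of $V_t$ given $A_t$. The label $Z_t$ is a function of $A_t,\dots,A_k$, and it determines all later labels. Moreover,
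\[
0\leq\E L_t\leq H(V_t|A_t)\leq kn\leq N .
\]
An integer-valued random variable with mean absolute value $O(N)$ has entropy $O(\log N)$. This applies to every $G_t$ and $L_t$, and so
\[
\E L_0\leq H(Z_0)\leq\sum_{t=0}^{k-1}\bigl(H(G_t)+H(L_t)\bigr)=O(k\log N).
\]
Together with \eqref{eq:score}, this shows that there is a realization $(z_t,g_t,\ell_t)_t$ of positive probability with
\begin{equation}
\label{eq:schedule}
\sum_{t=0}^{k-1}g_t-\ell_0\geq k\Gamma_n-O(\sqrt{N\log N}).
\end{equation}

\emph{The schedule.} For $0\leq t\leq k$, let $\mc A_t$ be the nonempty set of states $\ba$ with $\Pp(Z_t=z_t|A_t=\ba)>0$. Given $A_t$, the variables $Z_t$ and $V_t$ determine each other for $t<k$. The definition of $L_t$ therefore gives
\[
2^{-\ell_t-1}<\Pp(Z_t=z_t|A_t=\ba)\leq2^{-\ell_t}\qquad\text{for all }\ba\in\mc A_t,
\]
and this holds trivially for $t=k$. For $t<k$ and $\ba\in\mc A_t$, define
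\[
\mc G_t(\ba)=\{\bb\in\mc A_{t+1}:p(\bb|\ba)>0,\ g(\ba,\bb)=g_t\}.
\]
The Markov property gives
\[
2^{-\ell_t-1}<\sum_{\bb\in\mc G_t(\ba)}p(\bb|\ba)\,\Pp(Z_{t+1}=z_{t+1}|A_{t+1}=\bb)
\leq2^{-\ell_{t+1}}p(\mc G_t(\ba)|\ba).
\]
Thus, for \emph{every} $\ba\in\mc A_t$,
\begin{equation}
\label{eq:step}
p(\mc G_t(\ba)|\ba)\geq2^{\ell_{t+1}-\ell_t-1}.
\end{equation}

\emph{The code.} Place $k+2$ strips of width $n$ on the bus, separated by wires held at zero. Any remaining wires are also held at zero. Set $\mc A_{k+1}=\{\zero\}$. At time $\tau$, strip $j$ is in phase $t=(\tau+j)\bmod(k+2)$. Let $\mc S_\tau$ consist of the bus states in which every strip lies in the set $\mc A_t$ of its phase.

Fix a state in $\mc S_\tau$. Exactly one strip is in each phase, and we denote its state by $\ba_t$. The strip in phase $k$ moves to $\zero$, and the strip in phase $k+1$ moves to a fixed word of $\mc A_0$. Both moves are allowed. On the other strips, take the input distribution $\prod_{t<k}p(\cdot|\ba_t)$ and the set $\mc G=\prod_{t<k}\mc G_t(\ba_t)$. Every word of $\mc G$ leads to a state in $\mc S_{\tau+1}$. The bounds \eqref{eq:step} telescope, so $\mc G$ has probability at least $2^{-\ell_0-k}$.

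For $(\bb_t)_t\in\mc G$, the information density is a sum of independent terms. Its mean is $\sum_t\mu(\ba_t,\bb_t)$, and its variance is $\Sigma=\sum_t\sigma^2(\ba_t,\bb_t)$. Since $\sqrt{2\Sigma/\eta}\leq\Sigma/\sqrt N+\sqrt N/(2\eta)$, Chebyshev's inequality shows that the third part of Lemma~\ref{lem:tools} applies with
\[
\gamma=\sum_{t=0}^{k-1}g_t-\frac{\sqrt N}{2\eta}.
\]
By \eqref{eq:schedule} and \eqref{eq:Cstar}, we obtain a code with
\[
\log M\geq\gamma-\ell_0-k+\log(\eta/2)\geq NC^\star-O(\sqrt{N\log N}).
\]
This bound does not depend on the state or on the cycle, which proves the claim. The resulting code can be taken periodic in time.

\subsection{Erasures}

For the erasure channel, the chain rule gives
\[
I(B;Y)\geq\sum_jI(B_j;Y_j|B_1,\dots,B_{j-1})=(1-\varepsilon)H(B).
\]
Taking $B$ uniform on $\Ccac(\ba)$ proves the first bound in \eqref{eq:product}. For the second, give each pair $\ba\sim\bb$ the probability $\psi(\ba)\psi(\bb)/\lambda_N$, where $\psi$ is the positive unit eigenvector of $T_N$. Both marginals equal $\psi^2$, and $H(B|A)=\log\lambda_N$. Applying the same inequality given $A$ yields $\Gamma_N\geq(1-\varepsilon)\log\lambda_N$. \hfill\IEEEQED

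\section{Proof of Theorem~\ref{thm:linear}}
\label{app:linear}

We use Forney's concatenation \cite{Forney66} with the following outer codes \cite{Spielman96,Guruswami05}. For every $\delta>0$ there is a $\beta\in(0,1)$ such that, for all large $L$, some binary code of length $L$ and rate at least $1-\delta/2$ can be encoded, and decoded from any $\beta L$ errors, in time $O(L)$. (A family whose lengths grow geometrically yields all large lengths, by using a bounded number of blocks and decreasing $\beta$.)

Let $R$ denote $C(\ba)$, $C^\star$, or $\kappa+C_W-1$ in the three cases. We may assume $R>\delta$. Set $\eta=\beta\delta/4$. For a large constant $n$, divide the bus into $J=\lfloor N/(n+1)\rfloor$ strips of width $n$, and make all other wires shields. On each strip use an inner code with error probability at most $\eta$, as follows.
\begin{enumerate}
\item In the first case, use the single-transfer code of Theorem~\ref{thm:capacity} for the past state $\ba_j$ of the strip. By \eqref{eq:Ca} and subadditivity of mutual information over a memoryless channel, $\sum_jnC(\ba_j)\geq NC(\ba)-(N-Jn)$.
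\item In the second case, use the periodic sustained code of Theorem~\ref{thm:capacity}.
\item In the third case, apply Theorem~\ref{thm:sustained} to a linear ECC of rate at least $C_W-\delta/4$ with error probability at most $\eta$ for every codeword. Such ECCs exist for large $n$, since linear codes achieve the capacity of a symmetric channel \cite{Gallager68}. By symmetry, their cosets have the same error probability.
\end{enumerate}
Round the size of each inner code down to a power of two. If first $n$ and then $N$ is large enough, the strips together carry $L\geq(R-\delta/2)N\geq\delta N/2$ bits. We let these bits form a word of the outer code. The overall rate is then at least $R-\delta$.

The inner codes are finite tables that do not depend on $N$, so the running time is $O(N)$. Inner decoding errors are independent across strips. By Hoeffding's inequality, at most $2\eta J$ strips are decoded incorrectly, except with probability $e^{-2\eta^2J}$. These strips contain at most $2\eta N\leq\beta L$ bits, which the outer code corrects. In the first two cases, the receiver obtains the new bus state by re-encoding the message. In the third case it does not need the state. \hfill\IEEEQED

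\end{document}
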